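\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem*{theoremnn}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the integers generated by a Lucas sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lucas sequence with roots $\alpha$, $\beta$ has the terms $v_n=(\alpha^n-\beta^n)/(\alpha-\beta)$. For real roots and coprime parameters, Heuberger and Wagner counted the products of terms up to $x$ with relative error $O((\log x)^{-1/10})$. We extend their formula to all non-degenerate Lucas sequences and study the true size of the error. For complex roots, we find its exact exponent. For real roots, we give a complete asymptotic expansion with remainder $\exp(-(c+o(1))(\log\log x)^2)$. This shape is always optimal, and so is our constant $c$ for the Mersenne numbers. We also prove an asymptotic formula for the number of integers in the group generated by a sequence with coprime parameters. For Fibonacci integers, this closes the gap between the bounds of Luca, Pomerance and Wagner.
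\end{abstract}
\maketitle

\section{Introduction}
Let $P$ and $Q$ be non-zero integers, and let $\alpha$, $\beta$ be the roots of $X^2-PX+Q$, with $\abs\alpha\ge\abs\beta$. We assume that $\rho=\beta/\alpha$ is not a root of unity. Then $\abs\alpha>1$, and the \emph{Lucas sequence}
\begin{equation*}
  v_n=\frac{\alpha^n-\beta^n}{\alpha-\beta},\qquad n\ge1,
\end{equation*}
consists of non-zero integers. The Fibonacci numbers ($P=1$, $Q=-1$) and the Mersenne numbers ($P=3$, $Q=2$) belong to the \emph{real case}, in which $\abs\rho<1$. In the \emph{complex case}, for instance $P=1$, $Q=2$, we have $\rho=e^{2\pi i\theta}$ with $\theta$ irrational. The irrationality exponent $\mu_\theta\ge2$ of $\theta$ is finite by the theory of linear forms in logarithms \cite{BW}, and we put $\delta=1/(\mu_\theta-1)$.

Few integers can be built multiplicatively from such a sequence. After a first upper bound by Luca and Porubsk\'y \cite{LP}, it was shown by Luca, Pomerance and Wagner \cite{LPW} that the number of \emph{Fibonacci integers} up to $x$, that is, of integers in the group generated by the Fibonacci numbers, eventually lies between
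\begin{equation}\label{eq:LPW}
  \exp\bigl(c\sqrt{\log x}-(\log x)^\varepsilon\bigr)\quad\text{and}\quad
  \exp\bigl(c\sqrt{\log x}+(\log x)^{1/6+\varepsilon}\bigr),
\end{equation}
where $c=5.155\ldots$. Heuberger and Wagner \cite[Theorem~1]{HW} obtained an asymptotic formula, with relative error $O((\log x)^{-1/10})$, when only products are allowed. They assume that the roots are real and that $P$ and $Q$ are coprime. As generators they take the terms with a \emph{primitive divisor}, meaning a prime factor that divides no earlier term. The following result allows us to work without these restrictions.

\begin{theoremnn}[Bilu, Hanrot and Voutier \cite{BHV}]
Suppose that $(\alpha_1+\beta_1)^2$ and $\alpha_1\beta_1$ are coprime non-zero integers and that $\alpha_1/\beta_1$ is not a root of unity. Let $u_n$ be $\alpha_1^n-\beta_1^n$ divided by $\alpha_1-\beta_1$ for odd $n$ and by $\alpha_1^2-\beta_1^2$ for even $n$. Then the integer $u_n$ has a primitive divisor for every $n>30$.
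\end{theoremnn}

Take $g=\gcd(P^2,Q)$ and $(\alpha_1,\beta_1)=(\alpha,\beta)/\sqrt g$. Then $v_n$ and $u_n$ differ only by prime factors of $P$, so all but finitely many $v_n$ have a primitive divisor.

Now let $\calF$ be any set of positive integers that differs from $\{\abs{v_n}\mid n\ge1\}$ in finitely many elements, and let $\calM(\calF)$ be the multiplicative monoid it generates. This monoid need not be free. For large $n_0$, there is a finite set $\calF_0$ with
\begin{equation*}
  \calF=\calF_0\cup\{\abs{v_n}\mid n>n_0\}
\end{equation*}
such that each $v_n$ with $n>n_0$ has a primitive divisor dividing no element of $\calF_0$. Let $d$ be the rank of the group generated by $\calF_0$. The number $h=n_0-d$ does not depend on $n_0$. For the generators used in \cite{HW}, it counts the indices without a primitive divisor. For the Fibonacci numbers we have $h=4$, because $v_1=v_2=1$, $v_6=v_3^3$ and $v_{12}=v_3^4v_4^2$. We write
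\begin{equation*}
  \lambda=\log\abs\alpha,\qquad \sigma=\frac{\log\abs{\alpha-\beta}}{\log\abs\alpha},\qquad \eta=\log\abs{\alpha/\beta}.
\end{equation*}
Constants may depend on $P$, $Q$, $\calF$ and on an arbitrary $\varepsilon>0$. The letters $c$ and $C$ denote positive constants that may change from one occurrence to the next.

Our first theorem says that the formula of \cite{HW} holds in this generality.

\begin{theorem}\label{thm:count}
There is a constant $k_0>0$ such that
\begin{equation*}
  \abs{\calM(\calF)\cap[1,x]}=k_0(\log x)^{(\sigma-h-1)/2}\exp\biggl(\pi\sqrt{\frac{2\log x}{3\lambda}}\biggr)(1+E(x))
\end{equation*}
as $x\to\infty$, where $E(x)\ll(\log x)^{-1/2}$ in the real case and $E(x)\ll(\log x)^{-\delta/2+\varepsilon}$ in the complex case.
\end{theorem}

For real roots, $E(x)$ has a complete asymptotic expansion, and we can bound what is left beyond all its orders.

\begin{theorem}\label{thm:expansion}
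In the real case, let
\begin{equation*}
  W(x)=\exp\Bigl(-\frac{(\log\log x-2\log\log\log x)^2}{8\eta}\Bigr).
\end{equation*}
There are real numbers $\gamma_j$ with $\abs{\gamma_j}\le(2j)^{Cj}$ such that
\begin{equation*}
  E^*(x):=E(x)-\sum_{1\le j\le(\log\log x)^2}\frac{\gamma_j}{(\log x)^{j/2}}\ll(\log x)^CW(x).
\end{equation*}
\end{theorem}

\begin{remark}
The coefficients are given by \eqref{eq:gamma} below. For the Fibonacci numbers, $\gamma_1\approx-7.66$, so the exponent $1/2$ in Theorem~\ref{thm:count} cannot be increased.
\end{remark}

These estimates are matched by lower bounds. As usual, $f=\Omega(g)$ is the negation of $f=o(g)$.

\begin{theorem}\label{thm:omega}
\textup{(a)} In the real case, $E^*(x)=\Omega(W(x)^{3+\varepsilon})$. If $\sigma$ is rational, as it is for the Mersenne numbers, then $E^*(x)=\Omega((\log x)^{-C}W(x))$.

\textup{(b)} In the complex case,
\begin{equation*}
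  \limsup_{x\to\infty}\frac{\log\abs{E(x)}}{\log\log x}=-\frac{1}{2(\mu_\theta-1)}
  \qquad\text{and}\qquad E(x)=\Omega\Bigl(\frac{\log\log x}{\sqrt{\log x}}\Bigr).
\end{equation*}
\end{theorem}

Thus $E(x)\ll(\log x)^{-1/2}$ holds if and only if the roots are real. For real roots and irrational $\sigma$, the best exponent of $W(x)$ lies between $1$ and $3$; we do not determine it.

Finally, we admit quotients as well. Let $\calG$ be the monoid of all integers in the group generated by the numbers $\abs{v_n}$.

\begin{theorem}\label{thm:group}
Suppose that $P$ and $Q$ are coprime, and let $h$ belong to $\calF=\{\abs{v_n}\mid n\ge1\}$. In both the real and the complex case, there is a constant $k_1>0$ such that
\begin{equation*}
  \abs{\calG\cap[1,x]}\sim\frac{k_1}{(\log x)^{(h+1)/2}\sqrt{\log\log x}}
  \exp\biggl(\frac1\pi\sqrt{\frac{105\,\zeta(3)\log x}{\lambda}}\biggr).
\end{equation*}
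\end{theorem}

In particular, the number of Fibonacci integers up to $x$ is asymptotic to a constant multiple of $(\log x)^{-5/2}(\log\log x)^{-1/2}\exp(c\sqrt{\log x})$, with $c$ as in \eqref{eq:LPW}. Coprimality cannot be omitted here: the sequence with roots $1\pm\sqrt5$ generates the same group as the Fibonacci numbers, but has a different $\lambda$.

Taking logarithms turns all these questions into partition problems with real parts. For Theorems~\ref{thm:count} and~\ref{thm:expansion}, we follow \cite{HW} in applying a Mellin transform and the saddle point method to a Dirichlet series. The main new step is a sharp bound for that series far from the real axis. For Theorem~\ref{thm:group}, we start, as in \cite{LPW}, from the cyclotomic factors of $v_n$. We show that negative exponents of the large factors change the generating function only by an asymptotically constant multiple. This reduces the problem to the cyclotomic partitions of Boyd and Montgomery \cite{BM}.

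\section{Proof of Theorems~\ref{thm:count} and \ref{thm:expansion}}

We write $\norm y$ for the distance from $y$ to $\Z$, set $\delta=1$ in the real case, and put
\begin{equation*}
  \ell_n=\log\abs{v_n}=\lambda(n-\sigma)+\xi_n,\qquad \xi_n=\log\abs{1-\rho^n}.
\end{equation*}
The perturbations $\xi_n$ are unbounded in the complex case, but they cancel on average.

\begin{lemma}\label{lem:xi}
We have $\xi_n\ll\log 2n$. Uniformly for $y\ge1$ and integers $q\ge1$,
\begin{equation*}
  \sum_{n\le y}\xi_n^2\ll y,\qquad
  \sum_{n\le y}\xi_{qn}\ll\min\{y,qy^{1-\delta+\varepsilon}\}\log(2qy).
\end{equation*}
\end{lemma}
\begin{proof}
In the real case, $\xi_n\ll\abs\rho^n$. In the complex case, $\norm{n\theta}\gg n^{-1/\delta-\varepsilon}$, which gives the first claim. The discrepancy bound for $(n\theta)$ and Koksma's inequality \cite[Chapter~2, Theorems~3.2 and~5.1]{KN} show that
\begin{equation}\label{eq:koksma}
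  \sum_{n\le y}\Bigl(g(n\theta)-\int_0^1g(t)\,dt\Bigr)\ll\operatorname{Var}(g)\,y^{1-\delta+\varepsilon}
\end{equation}
for every $1$-periodic $g$ with variation $\operatorname{Var}(g)$ on a period. Take
\begin{equation*}
  g(t)=\max\{\log\abs{1-e^{2\pi iqt}},-C\log(2qy)\}
\end{equation*}
with $C$ large. This function has variation $O(q\log(2qy))$ and mean $O(1/y)$, and $g(n\theta)=\xi_{qn}$ for $n\le y$. It remains to apply \eqref{eq:koksma} to $g$ and, for $q=1$, to $g^2$.
\end{proof}

We enlarge $n_0$ so that $\ell_n$ and $\lambda(n-\sigma)$ lie in $[\lambda n/2,2\lambda n]$ for $n>n_0$, and so that $\abs\rho^{n_0}\le1/2$ in the real case. Every element of $\calM(\calF)$ is, in exactly one way, an element of $\calM(\calF_0)$ times a product of powers of the $\abs{v_n}$ with $n>n_0$. Indeed, two representations are told apart by a primitive divisor of the last term whose exponents differ. For $\Re z>0$, we therefore have
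\begin{equation}\label{eq:product}
  D(z):=\sum_{m\in\calM(\calF)}m^{-z}=D_0(z)\prod_{n>n_0}\frac1{1-e^{-z\ell_n}},\qquad
  D_0(z):=\sum_{m\in\calM(\calF_0)}m^{-z}.
\end{equation}
From now on, $r$ is small and positive, and $R=\log(1/r)$.

\begin{lemma}\label{lem:finite}
The function $z^dD_0(z)$ is analytic and positive at $0$. Moreover,
$\max_{r\le r'\le2r}\abs{D_0(r'+it)}\gg r^C$ uniformly for $t\in\R$.
\end{lemma}
\begin{proof}
Grade the monoid algebra of $\calM(\calF_0)$ by the vectors of prime exponents. Rationality of its Hilbert series \cite[Theorem~8.20]{MS} means that
\begin{equation*}
  D_0(z)=p(z)\prod_{m\in\calF_0\setminus\{1\}}(1-m^{-z})^{-1}
\end{equation*}
for a non-zero Dirichlet polynomial $p$. The exponent vectors lie in a lattice of rank $d$, and $d$ of the generators are independent. Hence $\abs{\calM(\calF_0)\cap[1,x]}\asymp(\log x)^d$ and $D_0(r)\asymp r^{-d}$, which proves the first claim.

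Suppose that $p$ has $K+1$ terms. Inverting a Vandermonde matrix, we find that $\max_{0\le j\le K}\abs{p^{(j)}(it)}\gg1$. The Taylor polynomial of degree $K$ of $p$ at $it$ thus has modulus $\gg r^K$ somewhere on $[r,2r]+it$, while the remainder is $O(r^{K+1})$. The second claim follows, since $\abs{1-m^{-z}}\le2$.
\end{proof}

Next, we describe $D$ near the origin.

\begin{lemma}\label{lem:central}
Let $A=\pi^2/(6\lambda)$ and $b=h+\frac12-\sigma$. There is a constant $\kappa>0$ such that
\begin{equation*}
  D(z)=\kappa z^be^{A/z}H(z),\qquad H(z)=1+O(\abs z^{\delta-\varepsilon}),
\end{equation*}
for small $z$ with $\abs{\arg z}\le\pi/4$. In the real case, there are real numbers $c_j$, with $c_0=1$ and $\abs{c_j}\le(2j)^{Cj}$, such that uniformly in $J\ge1$
\begin{equation}\label{eq:H}
  H(z)=\sum_{0\le j<J}c_jz^j+O\bigl((2J)^{CJ}\abs z^J\bigr).
\end{equation}
\end{lemma}
\begin{proof}
With $\Lambda(s)=\sum_{n>n_0}\ell_n^{-s}$, Mellin inversion gives
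\begin{equation*}
  \log\frac{D(z)}{D_0(z)}=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\Gamma(s)\zeta(1+s)\Lambda(s)z^{-s}\,ds.
\end{equation*}
In terms of the Hurwitz zeta function,
\begin{equation*}
  \Lambda(s)=\lambda^{-s}\zeta(s,n_0+1-\sigma)+\sum_{n>n_0}\bigl(\ell_n^{-s}-(\lambda(n-\sigma))^{-s}\bigr).
\end{equation*}
For bounded $\Re s$, the $n$th summand is
\begin{equation*}
  -s\xi_n(\lambda(n-\sigma))^{-s-1}+O\bigl(\abs{s(s+1)}\xi_n^2n^{-\Re s-2}\bigr).
\end{equation*}
By Lemma~\ref{lem:xi} and partial summation, the series is analytic for $\Re s>-\delta$, grows polynomially in closed vertical strips there, and vanishes at $0$. In particular, $\Lambda(0)=\sigma-n_0-\frac12$. We move the line of integration to $\Re s=-\delta+\varepsilon$. The residues at $1$ and $0$ are $A/z$ and $-\Lambda(0)\log z+\Lambda'(0)$, so Lemma~\ref{lem:finite} yields the first claim.

In the real case, the series is entire. For $-J-1\le\Re s\le-1/2$, both $\Lambda(s)$ and $\zeta(1+s)$ are $O((2J+\abs s)^{CJ})$, by Euler--Maclaurin summation and the bound $\sum_n n^J\abs\rho^n\le(2J)^{CJ}$. On the line $\Re s=-J-1/2$, we have $\Gamma(s)\ll e^{-\pi\abs{\Im s}/2}$ uniformly in $J$. Moving to this line gives
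\begin{equation*}
  \log H(z)=\sum_{1\le j\le J}c_j'z^j+O\bigl((2J)^{CJ}\abs z^{J+1/2}\bigr),\qquad \abs{c_j'}\le(2j)^{Cj}.
\end{equation*}
The polynomial on the right is bounded by $1$ on the disc of radius $r_J=(2J)^{-C-1}$. By Cauchy's estimate, the coefficients of its exponential satisfy $\abs{c_j}\le er_J^{-j}$ for $j\le J$, and the error in \eqref{eq:H} is $O((2\abs z/r_J)^J)$ for $\abs z\le r_J/2$. For larger $\abs z$, the same bound holds trivially.
\end{proof}

Away from the real axis, we use the following consequence of \eqref{eq:product}:
\begin{equation}\label{eq:Delta}
  \frac{\abs{D(r+it)}}{D(r)}=\frac{\abs{D_0(r+it)}}{D_0(r)}e^{-\Delta(r,t)}\le e^{-\Delta(r,t)},
\end{equation}
where
\begin{equation*}
  \Delta(r,t)=\sum_{n>n_0}\frac12\log\Bigl(1+\frac{s_n^2}{\sinh^2(r\ell_n/2)}\Bigr),\qquad s_n=\abs{\sin(t\ell_n/2)}.
\end{equation*}
We will repeatedly use that $y\mapsto\abs{\sin y}$ is even and subadditive.

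\begin{lemma}\label{lem:small-t}
For $\abs t\le1/\lambda$, we have $\Delta(r,t)\gg\min\{t^2r^{-3},r^{-1/3}\}$.
\end{lemma}
\begin{proof}
For $n\le1/r$, the $n$th summand is $\gg s_n^2$. If $\abs t\le r^{1/3}$, we keep the indices $n\le\min\{1/r,1/(\lambda\abs t)\}$. They satisfy $s_n\gg\abs tn$ and contribute $\gg\min\{t^2r^{-3},1/\abs t\}$.

Now let $\abs t>r^{1/3}$. A positive proportion of all $n$ satisfy $\lambda/2\le\ell_{n+1}-\ell_n\le2\lambda$. This is clear in the real case. In the complex case, it follows from equidistribution, as $\xi_{n+1}-\xi_n$ is small when $\rho^n$ is close to $\rho^{-1/2}$. For such $n$, we have $s_n+s_{n+1}\gg\abs t$. Hence $\Delta(r,t)\gg t^2/r\ge r^{-1/3}$.
\end{proof}

The next lemma is responsible for the function $W$. In the real case, we put
\begin{equation*}
  B=\frac{(R-\log R)^2}{2\eta}.
\end{equation*}
Note that $W(x)=e^{-B+O(R)}$ whenever $\log x\asymp r^{-2}$.

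\begin{lemma}\label{lem:large-t}
In the real case, $\Delta(r,t)\ge B-O(R)$ for $1/\lambda\le\abs t\le\exp(R^3)$.
\end{lemma}
\begin{proof}
We may assume that $\Delta(r,t)\le R^3$. Then there are consecutive indices $m$, $m+1$ in $[R^4,2R^4]$ whose summands are at most $1$. Thus $s_m,s_{m+1}\ll rR^4$, and we also have $t\xi_m,t\xi_{m+1}\ll r$. Since
\begin{equation*}
  n-\sigma=(m+1-n)(m-\sigma)+(n-m)(m+1-\sigma),
\end{equation*}
it follows that $\sin(t\lambda(n-\sigma)/2)\ll rR^8$ for all $n\le R^4$.

Consider the indices $n>n_0$ with
\begin{equation}\label{eq:block}
  rR^9\le\abs{t\rho^n}\le1.
\end{equation}
There are at most $R/\eta$ of them, and each is $O(R+\log^+\abs t)$. As $\abs\rho^n/2\le\abs{\xi_n}\le2\abs\rho^n$, they satisfy $s_n\gg\abs{t\rho^n}$. The $n$th summand is therefore at least $\log(\abs{t\rho^n}/r)-\log n-O(1)$. The numbers $\log(\abs{t\rho^n}/r)$ run from $R-O(1)$ down to $O(\log R)$ in steps of $\eta$, so the indices \eqref{eq:block} contribute at least
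\begin{equation*}
  \frac{R^2}{2\eta}-\frac R\eta\log(R+\log^+\abs t)-O(R).
\end{equation*}
This is $B-O(R)$ if $\abs t\le1/r$, and $B-O(R\log R)$ in any case.

For $\abs t>1/r$, we find a further contribution. The polynomial
\begin{equation*}
  q(X)=Q(X-\rho)(X-1/\rho)(X-1)^2=\sum_{j=0}^4q_jX^j
\end{equation*}
has integer coefficients, and $q(\rho^2)\ne0$. From $\xi_n=-\rho^n-\frac12\rho^{2n}+O(\abs\rho^{3n})$, we get
$\sum_jq_j\ell_{n+j}\sim-\frac12q(\rho^2)\rho^{2n}$. There are $\gg R$ values of $n$ with $r^{1/2}\le\abs t\rho^{2n}\le r^{1/4}$, all satisfying $R\ll n\ll R^3$. For each of them, some $j\le4$ has $s_{n+j}\gg r^{1/2}$, which gives a summand $\gg R$. These indices lie outside \eqref{eq:block}, because $\abs{t\rho^{n+j}}\gg\abs t^{1/2}r^{1/4}\ge r^{-1/4}$. Together they add $\gg R^2$, which outweighs the loss of $O(R\log R)$.
\end{proof}

We recover counting functions by a Perron formula that involves only a finite range of $t$.

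\begin{lemma}\label{lem:perron}
Let $\mathcal S$ be a set of positive integers such that $F(z)=\sum_{m\in\mathcal S}m^{-z}$ converges for $\Re z>0$. For all $r,T>0$, we have, with an absolute implied constant,
\begin{equation*}
  \abs{\mathcal S\cap[1,x]}=\frac1{2\pi}\int_{-T}^TF(r+it)\frac{x^{r+it}}{r+it}\,dt
  +O\biggl(\frac{x^r}T\int_{-T}^T\abs{F(r+it)}\,dt\biggr).
\end{equation*}
\end{lemma}
\begin{proof}
The left side is $x^r\sum_{m\in\mathcal S}m^{-r}\psi(\log(x/m))$, where $\psi(y)=e^{-ry}$ for $y\ge0$ and $\psi(y)=0$ otherwise. Graham and Vaaler \cite{GV} constructed continuous functions $\psi_-\le\psi\le\psi_+$ with $\int(\psi_+-\psi_-)=2\pi/T$ whose transforms $\int\psi_\pm(y)e^{-ity}\,dy$ vanish for $\abs t\ge T$. These transforms equal $1/(r+it)+O(1/T)$. Replace $\psi$ by $\psi_\pm$ and apply Fourier inversion.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and \ref{thm:expansion}]
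Let $N(x)=\abs{\calM(\calF)\cap[1,x]}$, $r=\sqrt{A/\log x}$ and
\begin{equation*}
  M(x)=\frac{\kappa r^{b+1/2}}{2\sqrt{\pi A}}e^{2A/r}\asymp x^rD(r)r^{1/2}.
\end{equation*}
This has the form of the main term in Theorem~\ref{thm:count} and defines $k_0$. We take $T=1/\lambda$, $\omega=r$ in the complex case, and $T=\exp(R^3)$, $\omega=e^{-B+CR}$ in the real case. By \eqref{eq:Delta} and Lemmas~\ref{lem:small-t} and~\ref{lem:large-t}, the error term in Lemma~\ref{lem:perron} and the part $\abs t\ge r$ of the main integral are $O(\omega M(x))$.

We deform the remaining segment into the arc $z=re^{i\vartheta}$, $\abs\vartheta\le\pi/4$, and two radial segments. The latter are negligible, as $\Re(A/z+z\log x)\le3A/(2r)$ on them. On the arc, we substitute $y=2\sin(\vartheta/2)$. With $y_0=2\sin(\pi/8)<1$, this gives
\begin{equation}\label{eq:arc}
  \frac{N(x)}{M(x)}=\sqrt{\frac A{\pi r}}\int_{-y_0}^{y_0}e^{-Ay^2/r}e^{ib\vartheta}H(re^{i\vartheta})\frac{d\vartheta}{dy}\,dy+O(\omega).
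\end{equation}
Since $e^{ib\vartheta}\,d\vartheta/dy=1+iby+O(y^2)$, the complex case follows from Lemma~\ref{lem:central}.

In the real case, we insert \eqref{eq:H}. The function $e^{i(b+j)\vartheta}\,d\vartheta/dy=\sum_kg_{j,k}y^k$ is analytic and bounded by $C^{j+1}$ on the unit disc. For $j<J$, its restriction to $[-y_0,y_0]$, extended by zero, therefore equals $\sum_{k<2J}g_{j,k}y^k+O(C^Jy^{2J})$ on all of $\R$. Evaluating the Gaussian moments in \eqref{eq:arc}, we obtain
\begin{equation*}
  E(x)=\sum_{1\le n<J}\frac{\gamma_n}{(\log x)^{n/2}}+O\bigl((2J)^{CJ}r^J+\omega\bigr)
\end{equation*}
uniformly in $J$, where
\begin{equation}\label{eq:gamma}
  \gamma_n=A^{n/2}\sum_{j+k=n}c_jg_{j,2k}\frac{(2k-1)!!}{(2A)^k}.
\end{equation}
These numbers are real, and $\abs{\gamma_n}\le(2n)^{Cn}$. The choices $J=1$ and $J=\lfloor(\log\log x)^2\rfloor+1$ give the two theorems.
\end{proof}

\begin{remark}
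We have $\gamma_1=c_1\sqrt A+(1-4b^2)/(16\sqrt A)$. If $\calF_0$ is multiplicatively independent, then $2c_1=\Lambda(-1)+\sum_{m\in\calF_0}\log m$. For the Fibonacci numbers, $A\approx3.418$, $b\approx2.828$ and $c_1\approx-3.578$.
\end{remark}

\section{Proof of Theorem~\ref{thm:omega}: Oscillation of the Error Term}

We now pass from the counting function back to $D$, by means of
\begin{equation}\label{eq:laplace}
  \frac{D(z)}z=\int_0^\infty N(e^y)e^{-zy}\,dy.
\end{equation}
Put $L=A/r^2$. Since $2\sqrt{Ay}-ry=A/r-r(\sqrt y-\sqrt L)^2$, Laplace's method gives
\begin{equation}\label{eq:laplace-main}
  r\int_{L/2}^{2L}M(e^y)e^{-ry}\,dy=\kappa r^be^{A/r}(1+O(r)),
\end{equation}
and the integral over the rest of $[1,\infty)$ is smaller by a factor $O(e^{-c/r})$.

\begin{proof}[Proof of Theorem~\ref{thm:omega}\textup{(a)}]
Choose an integer $1\le k\le1/r$ with $\norm{k\sigma}\le r$, using Dirichlet's theorem. If $\sigma$ is rational, take its denominator. For $t=2\pi k/\lambda$, we have $s_n\ll r+\min\{1,k\abs\rho^n\}$. As $\sinh(r\ell_n/2)\gg rn$, the indices with $k\abs\rho^n\le r$ contribute $O(1)$ to $\Delta(r,t)$. There are $O(R)$ others, so
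\begin{equation*}
  \Delta(r,t)\le\sum_{n\ge1}\log^+\frac{\min\{1,k\abs\rho^n\}}{rn}+O(R).
\end{equation*}
This is always at most $3R^2/(2\eta)+O(R)$. For fixed $k$, it is at most $B+O(R)$, because replacing the denominator $rn$ by $rR$ changes the sum by $O(R)$.

Note that $\Delta(r,t)$ decreases in $r$. By \eqref{eq:Delta} and Lemma~\ref{lem:finite}, there are thus points $z=r+it$, with $r$ arbitrarily small and $2\pi/\lambda\le t\ll1/r$, at which
\begin{equation}\label{eq:peak}
  \frac{\abs{D(z)}}{D(r)}\ge
  \begin{cases}
    e^{-B-O(R)}&\text{if $\sigma$ is rational},\\
    e^{-(3+o(1))B}&\text{in general}.
  \end{cases}
\end{equation}

Let $\gamma_0=1$ and $\widetilde N(y)=M(e^y)\sum_{0\le j\le(\log L)^2}\gamma_jy^{-j/2}$. This function continues analytically to $\Re y\ge1$, where it is $O(e^{R^3+C\sqrt{\abs y}})$. Turning the path into the ray from $1$ to $1-i\infty$ shows that $\int_1^\infty\widetilde N(y)e^{-zy}\,dy\ll e^{R^3}$. On $[L/2,2L]$, the bound for $\gamma_j$ gives
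\begin{equation*}
  N(e^y)-\widetilde N(y)=M(e^y)\bigl(E^*(e^y)+O(e^{-R^3})\bigr).
\end{equation*}
On all of $[1,\infty)$, this difference is $O(e^{R^3}M(e^y))$. Hence \eqref{eq:laplace} and \eqref{eq:laplace-main} imply
\begin{equation*}
  \frac{\abs{D(z)}}{D(r)}\ll\frac{\abs z}r\Bigl(\sup_{L/2\le y\le2L}\abs{E^*(e^y)}+e^{-R^3}\Bigr).
\end{equation*}
Since $\abs z/r\ll e^{2R}$, comparison with \eqref{eq:peak} proves both assertions.
\end{proof}

In the complex case, the error is governed by
\begin{equation*}
  V(u)=-2\sum_{n\ge1}\frac{\xi_n}{e^{un}+1},
\end{equation*}
a smoothed logarithm of the Sudler product $\prod_n\abs{1-\rho^n}$. We express it through Fej\'er kernels, as Borda \cite{Borda} does for the arithmetic means of such logarithms.

\begin{lemma}\label{lem:sudler}
In the complex case, $V(u)=\Omega(\log(1/u))$ as $u\to0^+$. If $\delta<\delta'<1$, then $V(u)=\Omega(u^{\delta'-1})$.
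\end{lemma}
\begin{proof}
Let $0<u\le1$ and $g_n=1/(e^{un}+1)$. The partial sums of the series $\xi_n=-\sum_{k\ge1}\cos(2\pi kn\theta)/k$ are $O(1/\norm{n\theta})$, so we may interchange summations and get
\begin{equation*}
  V(u)=\sum_{k\ge1}\frac{K_u(k\theta)-1/2}k,\qquad K_u(y)=\sum_{n\in\Z}g_{\abs n}e^{2\pi iny}.
\end{equation*}
Summing by parts twice yields
\begin{equation*}
  K_u(y)=\sum_{m\ge1}(g_{m-1}-2g_m+g_{m+1})\frac{\sin^2\pi my}{\sin^2\pi y}.
\end{equation*}
The coefficients are non-negative and $O(u^2e^{-um})$, and the $m$th kernel has variation $O(m^2)$. Thus $K_u$, which has mean $1/2$, satisfies
\begin{equation}\label{eq:kernel}
  0\le K_u(y)\ll\min\{1/u,\,u/\norm y^2\},\qquad \operatorname{Var}(K_u)\ll1/u.
\end{equation}
By \eqref{eq:koksma} and partial summation, for $Y\ge1$,
\begin{equation}\label{eq:V}
  V(u)=\sum_{k\le Y}\frac{K_u(k\theta)}k-\frac12\log Y+O(1+u^{-1}Y^{-\delta+\varepsilon}).
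\end{equation}
Since $K_u(0)\gg1/u$ and $K_u'\ll1/u^2$, there is a constant $C_0$ such that $K_u(y)\gg1/u$ for $C_0\norm y\le u$. Taking $Y=\max\{k,u^{-2/\delta}\}$ and keeping one term, we obtain
\begin{equation}\label{eq:V-lower}
  V(u)\ge\frac c{ku}-O(\log2k)\qquad\text{if }u=C_0\norm{k\theta}\le1.
\end{equation}
If $\delta<\delta'<1$, infinitely many $k$ satisfy $\norm{k\theta}\le k^{-1/\delta'}$, and \eqref{eq:V-lower} gives $V(u)\gg u^{\delta'-1}$ for large such $k$. This proves the lemma for $\delta<1$.

Now let $\delta=1$, and suppose that $V(u)=o(\log(1/u))$. Then \eqref{eq:V-lower} forces $y_k:=k\norm{k\theta}\gg1/\log2k$. Fix $0<\nu<1$ and take $Y=u^{-1-\nu}$ in \eqref{eq:V}, so that the error term is bounded. We integrate over $1/U\le u\le1$ with respect to $du/u$. The $k$th term only occurs for $u\le U^\nu/k$. Hence \eqref{eq:kernel} gives, for large $U$,
\begin{equation}\label{eq:to-refute}
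  (\log U)^2\ll\sum_{k\le U^2}\min\{1/y_k,\,U^\nu/y_k^2\},
\end{equation}
with an implied constant independent of $\nu$.

Let $m_k$ be the integer nearest to $k\theta$. If $j=\gcd(k,m_k)$, then $y_k=j^2y_{k/j}$. At the cost of a factor $\zeta(2)$, we may therefore restrict the sum to those $k$ for which $m_k/k$ is reduced. For $Z\ge1/2$, there are $O(Z)$ such $k\in[K,2K)$ with $Z\le y_k<2Z$: the fractions are within $2Z/K^2$ of $\theta$ and at least $1/(4K^2)$ apart. Summing over dyadic $K$ and $Z$, we see that the terms with $y_k\ge1/2$ contribute $O(\nu(\log U)^2+\log U)$.

The other $k$ are denominators $q_j$ of convergents to $\theta$, by Legendre's criterion. For them, $1/y_k\asymp q_{j+1}/q_j\ll\log U$. Since $\sum_{q_j\le U^2}\log(3q_{j+1}/q_j)\ll\log U$ and $y/\log 3y$ increases for $y\ge1$, they contribute $O((\log U)^2/\log\log U)$. For small $\nu$, this contradicts \eqref{eq:to-refute}.
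\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}\textup{(b)}]
By \eqref{eq:product} and Lemma~\ref{lem:finite},
\begin{equation*}
  \log\frac{D(r)}{D(2r)}=d\log2+\sum_{n>n_0}\log(1+e^{-r\ell_n})+O(r).
\end{equation*}
Put $u=\lambda r$ and expand the $n$th summand to first order around $r\ell_n=un$. The remainders add up to $O(r^2\sum_n(1+\xi_n^2)e^{-un/2})=O(r)$ by Lemma~\ref{lem:xi}. Euler--Maclaurin summation gives
\begin{equation*}
  \sum_{n\ge1}\log(1+e^{-un})=\frac{\pi^2}{12u}-\frac{\log2}2+O(u),\qquad
  \sum_{n\ge1}\frac u{e^{un}+1}=\log2+O(u).
\end{equation*}
Altogether,
\begin{equation*}
  \log\frac{D(r)}{D(2r)}=\frac A{2r}-b\log2+\frac r2V(\lambda r)+O(r).
\end{equation*}
Evaluating $D(r)$ and $D(2r)$ by \eqref{eq:laplace} and \eqref{eq:laplace-main} instead, we conclude that
\begin{equation*}
  V(\lambda r)\ll1+\frac1r\sup_{L/8\le y\le2L}\abs{E(e^y)}.
\end{equation*}
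By Lemma~\ref{lem:sudler}, $E(x)$ is $\Omega((\log x)^{-1/2}\log\log x)$, and also $\Omega((\log x)^{-\delta'/2})$ for $\delta<\delta'<1$. Together with Theorem~\ref{thm:count}, this determines the upper limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:group}: Counting with Quotients}

Let $P$ and $Q$ be coprime. We write $\mu$ and $\varphi$ for the functions of M\"obius and Euler, and $\nu_p$ for the $p$-adic valuation. The cyclotomic factors $\Phi_n=\prod_{j\mid n}\abs{v_j}^{\mu(n/j)}$ generate the same group as the $\abs{v_n}$. For $n\ge2$,
\begin{equation*}
  w_n:=\log\Phi_n=\lambda\varphi(n)+\xi_n^*,\qquad \xi_n^*:=\sum_{j\mid n}\mu(n/j)\xi_j\ll n^\varepsilon.
\end{equation*}

We recall the classical laws of appearance and repetition; see \cite{Carmichael} and \cite[Section~2]{BHV}. A prime factor of $Q$ divides no term. For every other prime $p$, there is a least index $m(p)$ with $p\mid v_{m(p)}$, and it divides $p-1$, $p$ or $p+1$. With $e_p=\nu_p(v_{m(p)})$, we have for $n>12$
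\begin{equation}\label{eq:valuation}
  \nu_p(\Phi_n)=
  \begin{cases}
    e_p&\text{if }n=m(p),\\
    1&\text{if }n=m(p)p^k\text{ with }k\ge1,\\
    0&\text{otherwise}.
  \end{cases}
\end{equation}
We take $n_0\ge30$ so large that
\begin{equation*}
  \max\{n^{19/20},\lambda\varphi(n)/2,2\log n\}\le w_n\le2\lambda n\qquad(n>n_0).
\end{equation*}
Our plan is to compare
\begin{equation*}
  G(z)=\sum_{m\in\calG}m^{-z}\qquad\text{with}\qquad G_1(z)=\prod_{n>n_0}\frac1{1-e^{-zw_n}}
\end{equation*}
on the real axis. We begin with the product.

\begin{lemma}\label{lem:cyclotomic}
Let $A_1=105\zeta(3)/(4\pi^2\lambda)$. There is a constant $\kappa_1>0$ such that
$G_1(r)\sim\kappa_1r^{n_0+1/2}R^{-1/2}e^{A_1/r}$ as $r\to0^+$.
\end{lemma}
\begin{proof}
Boyd and Montgomery \cite{BM} proved that the coefficient of $X^k$ in $\prod_{n\ge1}(1-X^{\varphi(n)})^{-1}$ is asymptotic to a positive constant times
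\begin{equation*}
  k^{-1}(\log k)^{-1/2}\exp\bigl(\pi^{-1}\sqrt{105\zeta(3)k}\bigr).
\end{equation*}
Put $u=\lambda r$ and $X=e^{-u}$, sum over $k$ by Laplace's method, and remove the first $n_0$ factors. This gives the assertion with $\lambda\varphi(n)$ in place of $w_n$.

It remains to show that $\sum_{n>n_0}(f(rw_n)-f(u\varphi(n)))$ has a finite limit, where $f(y)=-\log(1-e^{-y})$. Since $\abs{f''(y)}\le y^{-2}$, the $n$th summand is
\begin{equation*}
  -\frac{r\xi_n^*}{e^{u\varphi(n)}-1}+O\Bigl(\frac{(\xi_n^*)^2}{\varphi(n)^2}\Bigr).
\end{equation*}
Both parts converge for fixed $n$, and the bounds for the remainders are summable. So it suffices to prove that
\begin{equation}\label{eq:lambert}
  r\sum_{n\ge1}\frac{\xi_n^*}{e^{u\varphi(n)}-1}=\frac r{2\pi i}\int_{2-i\infty}^{2+i\infty}\Gamma(s)\Xi(s)u^{-s}\,ds
\end{equation}
tends to $0$, where $\Xi(s)=\zeta(s)\sum_{n\ge1}\xi_n^*\varphi(n)^{-s}$.

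For $\Re s>1$, we have
\begin{equation*}
  \sum_{k\ge1}\frac{\mu(k)}{\varphi(jk)^s}=\varphi(j)^{-s}\prod_{p\mid j}(1-p^{-s})\prod_{p\nmid j}(1-(p-1)^{-s}).
\end{equation*}
With $x_p=(1-(p-1)^{-s})/(1-p^{-s})$ and $y_p=(1-1/p)^{-s}-x_p$, it follows that
\begin{equation*}
  \Xi(s)=\sum_{j\ge1}\frac{\xi_j}{j^s}\prod_{p\mid j}(x_p+y_p)\prod_{p\nmid j}x_p
  =\sum_{q\ge1}\frac{\mu^2(q)}{q^s}\prod_{p\mid q}y_p\prod_{p\nmid q}x_p\sum_{j\ge1}\frac{\xi_{qj}}{j^s}.
\end{equation*}
Now let $1-\delta/10\le\Re s\le2$. A weighted geometric mean of the two bounds in Lemma~\ref{lem:xi} gives $\sum_{j\le y}\xi_{qj}\ll q^{3/10}y^{1-\delta/9}$. The inner series is therefore analytic and $O(\abs sq^{3/10})$. From $(1-1/p)^{-s}-1\ll\min\{1,\abs s/p\}$, we get
\begin{equation*}
  x_p-1\ll\abs s^{1/2}p^{-7/5},\qquad p^{3/10-s}y_p\ll\abs s^{1/2}p^{-11/10}.
\end{equation*}
Hence $\Xi$ continues analytically to this strip and is $O(\exp(C\abs s^{1/2}))$ there. Moving the line of integration shows that \eqref{eq:lambert} is $O(r^{\delta/10})$.
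\end{proof}

The following lemma accounts for negative exponents. It requires no upper bound for the multiplicities $e_p$.

\begin{lemma}\label{lem:comparison}
If $n_0$ is large enough, then $r^dG(r)/G_1(r)$ has a finite positive limit as $r\to0^+$.
\end{lemma}
\begin{proof}
We first parametrise $\calG$. Let $\Gamma_0$ be the group generated by $\abs{v_1},\dots,\abs{v_{n_0}}$, which has rank $d$, and let $\calP_0=\{p\mid m(p)\le n_0\}$. Each element of the full group is uniquely of the form
\begin{equation}\label{eq:element}
  g\prod_{n>n_0}\Phi_n^{a_n},
\end{equation}
where $g\in\Gamma_0$ and $\bfa=(a_n)_{n>n_0}$ is a finitely supported integer sequence. Put
\begin{equation*}
  S_p(\bfa)=\sum_{\substack{k\ge1\\m(p)p^k>n_0}}a_{m(p)p^k},\qquad
  \tau_n(\bfa)=\min_{m(p)=n}\frac{S_p(\bfa)}{e_p},\qquad b_n=a_n+\lfloor\tau_n(\bfa)\rfloor
\end{equation*}
for $p\nmid Q$ and $n>n_0$. By \eqref{eq:valuation}, the number \eqref{eq:element} is an integer if and only if
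\begin{equation}\label{eq:integrality}
  b_n\ge0\quad(n>n_0)\qquad\text{and}\qquad\nu_p(g)\ge-S_p(\bfa)\quad(p\in\calP_0).
\end{equation}
The number $\tau_n(\bfa)$ depends only on the $a_j$ with $j>n$, and vanishes if they all do. So $\bfa\mapsto\bfb$ is a bijection of the finitely supported integer sequences, and it preserves the largest index in the support.

Next we show that $\bfa$ and $\bfb$ are close. Consider the Banach space of real sequences with finite norm $\norm\bfa_*=\sup_{n>n_0}n^{9/10}\abs{a_n}$. If $m(p)=n$, then
\begin{equation}\label{eq:S-bound}
  \abs{S_p(\bfa)}\le\frac{\norm\bfa_*}{n^{9/10}(p^{9/10}-1)}.
\end{equation}
Since $p\ge n-1$, the map $\tau=(\tau_n)_{n>n_0}$ has Lipschitz constant at most $1/2$ on this space. Thus $\mathrm{id}+\tau$ has an inverse $\Psi$ with Lipschitz constant at most $2$, and $\Psi(0)=0$.

In \eqref{eq:key} and \eqref{eq:close} below, the constants do not depend on $n_0$. For any $n\ge2$, there are $O(n)$ primes with $m(p)=n$, as they divide $v_n$. They are congruent to $0$ or $\pm1$ modulo $n$, so the $j$th of them is $\gg jn$. Now \eqref{eq:S-bound} gives
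\begin{equation}\label{eq:key}
  \sum_{m(p)=n}\abs{S_p(\bfa)}\log p\ll\norm\bfa_*\,n^{-9/10}\sum_{j\le Cn}(jn)^{-4/5}\ll\norm\bfa_*\,n^{-3/2}.
\end{equation}
For $n>n_0$, \eqref{eq:valuation} shows that $\sum_{m(p)=n}e_p\log p\ge w_n-\log n\ge w_n/2$. Bounding the minimum by a weighted mean, we get
\begin{equation*}
  \tau_n(\bfa)\le\frac{\sum_{m(p)=n}S_p(\bfa)\log p}{\sum_{m(p)=n}e_p\log p}\le C\norm\bfa_*\,n^{-12/5}.
\end{equation*}
Suppose that $\bfa$ is integral and $\bfb\ge0$. Then $a_j\ge-\tau_j(\bfa)\ge-C\norm\bfa_*j^{-12/5}$ for all $j$, whence $S_p(\bfa)\ge-C\norm\bfa_*n^{-12/5}$ for $m(p)=n$. As $\lfloor S/e_p\rfloor\ge\min\{0,S\}$ for integers $S$, this bounds $\lfloor\tau_n(\bfa)\rfloor$ from below as well. Hence
\begin{equation}\label{eq:close}
  w_n\abs{b_n-a_n}\ll\norm\bfa_*\,n^{-7/5}.
\end{equation}

To sum over $g$, identify $\Gamma_0$ with its lattice of exponent vectors in $\R^{\calP_0}$, and define
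\begin{equation*}
  \Theta_r(y)=r^d\sum_{\substack{t\in r\Gamma_0\\t\ge-y}}\ \prod_{p\in\calP_0}p^{-t_p},\qquad y\in\R^{\calP_0}.
\end{equation*}
Each unit cube contains $O_{n_0}(r^{-d})$ points of $r\Gamma_0$, so $\Theta_r(y)\ll_{n_0}\prod_pp^{y_p}$. If $r\to0$ and $y_r\to y$, the Riemann sums $\Theta_r(y_r)$ converge to an integral over the part $t\ge-y$ of the real span of $\Gamma_0$. This integral is positive and the boundary of its domain is a null set, because the exponent vector of $\abs{v_1\cdots v_{n_0}}$ has only positive coordinates.

Finally, we use independent geometric multiplicities, as in Fristedt's model of random partitions \cite{Fristedt}. Let $\bfX=(X_n)_{n>n_0}$ consist of independent exponential random variables with rates $w_n$. Since $\mathbb P(n^{9/10}X_n>y)\le\exp(-yn^{1/20})$, we have $n^{9/10}X_n\to0$ almost surely, and
\begin{equation}\label{eq:moments}
  \E\exp(K\norm\bfX_*)<\infty\qquad\text{for }K<n_0^{1/20}.
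\end{equation}
Put $b_n=\lfloor X_n/r\rfloor$, and let $\bfa$ correspond to $\bfb$. Each finitely supported $\bfb\ge0$ occurs with probability $\exp(-r\sum_nw_nb_n)/G_1(r)$. By \eqref{eq:integrality},
\begin{equation}\label{eq:expectation}
  \frac{r^dG(r)}{G_1(r)}=\E\biggl(\exp\Bigl(\sum_{n>n_0}w_n(rb_n-ra_n)\Bigr)\,\Theta_r\bigl((S_p(r\bfa))_{p\in\calP_0}\bigr)\biggr).
\end{equation}

Let $\epsilon_r=\sup_nn^{9/10}\min\{r,X_n\}$. Then $\norm{r\bfb-\bfX}_*\le\epsilon_r\le\norm\bfX_*$, and $\epsilon_r\to0$ almost surely. By homogeneity of $\tau$,
\begin{equation*}
  r\bfa=\Psi(r\bfb+r\{\tau(\bfa)\}),
\end{equation*}
where braces denote fractional parts. These vanish beyond the largest $n$ with $X_n\ge r$, so $\norm{r\{\tau(\bfa)\}}_*\le\epsilon_r$. Therefore $\norm{r\bfa}_*\le4\norm\bfX_*$, and almost surely $r\bfb\to\bfX$ and $r\bfa\to\Psi(\bfX)$.

By \eqref{eq:S-bound} and the summable bound \eqref{eq:close}, the random variable in \eqref{eq:expectation} converges almost surely to a positive limit. By \eqref{eq:key} and \eqref{eq:close}, it is $O_{n_0}(\exp(K\norm\bfX_*))$ with $K$ independent of $n_0$. If $n_0>K^{20}$, then \eqref{eq:moments} allows us to conclude by dominated convergence.
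\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By Lemmas~\ref{lem:cyclotomic} and~\ref{lem:comparison}, $G(z)$ converges for $\Re z>0$, and
\begin{equation}\label{eq:G}
  G(r)\sim\kappa_2r^{h+1/2}R^{-1/2}e^{A_1/r}
\end{equation}
with $\kappa_2>0$. Put $r=\sqrt{A_1/\log x}$. For fixed real $s$, \eqref{eq:G} implies
\begin{equation}\label{eq:mgf}
  x^{sr^{3/2}}\frac{G(r+sr^{3/2})}{G(r)}\to e^{A_1s^2}.
\end{equation}
The left side is the moment generating function of $r^{3/2}\log(x/m)$ when $m\in\calG$ is chosen with probability $m^{-r}/G(r)$. By Curtiss' theorem \cite{Curtiss}, this variable has a normal limit law. Its characteristic functions converge too, so \eqref{eq:mgf} holds for purely imaginary $s$.

We also need a majorant. Call $n>n_0$ \emph{free} if it is not of the form $m(p)p^k$ with $k\ge1$. The free indices have density one, since there are only $o(y)$ prime powers up to $y$. A free index occurs in no $S_p$. Raising $b_n$ by one therefore just multiplies \eqref{eq:element} by $\Phi_n$ and preserves \eqref{eq:integrality}. It follows that $G(z)$ is $\prod_{n\text{ free}}(1-e^{-zw_n})^{-1}$ times a Dirichlet series with non-negative coefficients.

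Fix $K\ge1$ and let $\abs t\le Kr$. We argue as in \eqref{eq:Delta}, keeping only the free $n\le1/(\lambda Kr)$. Each contributes $\gg t^2w_n^2$ to the exponent, and $w_n\gg n$ for a positive proportion of them. Thus
\begin{equation*}
  \abs{G(r+it)}\le G(r)\exp(-c_Kt^2/r^3)
\end{equation*}
for small $r$, with some $c_K>0$. We now apply Lemma~\ref{lem:perron} with $T=Kr$ and rescale $t$ by $r^{3/2}$. Using \eqref{eq:mgf} and dominated convergence in both integrals, we obtain
\begin{equation*}
  \abs{\calG\cap[1,x]}=\frac{x^rG(r)r^{1/2}}{2\sqrt{\pi A_1}}\bigl(1+O(1/K)+o(1)\bigr),
\end{equation*}
where the implied constant is absolute. Since $K$ is arbitrary, the theorem follows from \eqref{eq:G}.
\end{proof}

\end{document}
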